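\documentclass[11pt]{article}
\usepackage{fullpage,microtype,amsmath,amssymb,amsthm}
\usepackage[algo2e,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\Pr}{\mathsf{Pr}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seg}[2]{\langle #1,#2\rangle}

\title{Cardinality Sketches under Adaptive Inputs:\\ A Cubic Law for the Approximation Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Composable cardinality sketches summarize sets so that the summaries can be merged and used to estimate distinct counts. Ahmadian and Cohen showed that $\tilde O(k^2)$ adaptive queries suffice to make any estimator for a MinHash sketch of size $k$ err by a constant factor. We determine how many queries are needed to force an error of any given factor $B\ge2$. The answer is $\Theta(k^2\log^3B)$, with absolute constants. We give an attack of this size that works against every composable sketch determined by $k$ keys and against every estimator. It makes the estimator confuse sets of size $O(k)$ with sets that are $B$ times larger, on almost half of the queries. We also give an estimator for the $k$-mins sketch that answers $\Omega(k^2\log^3B)$ adaptive queries within a factor of $B$. Equivalently, for $r\gg k^2$ queries on a large universe, the best achievable approximation factor is $\exp(\Theta((r/k^2)^{1/3}))$.
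\end{abstract}

\section{Introduction}

A cardinality sketch replaces a set $U$ of keys by a short summary $S(U)$ from which $|U|$ can be estimated. The popular designs \cite{FM,Cohen97,HLL} are \emph{composable}: the summary of a union can be computed from the summaries of its parts. They hash the keys and retain information on at most $k$ keys of $U$ with small hash values. Merging requires that one hash function serve all sets. Each reported estimate can therefore reveal something about the function that will be used for all later queries.

Ahmadian and Cohen \cite{AC} showed that this leakage cannot be prevented. Their main theorem is an attack with $\tilde O(k^2)$ adaptive queries that applies to MinHash sketches with any \emph{query response} (QR) algorithm. It concerns the case $B=2$ of the following problem.

\begin{problem}[Soft Threshold $(A,B)$]\label{prob:soft}
Given $S(U)$, answer $0$ if $|U|\le A$ and $1$ if $|U|\ge BA$. Both answers are accepted in between.
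\end{problem}

At constant accuracy the quadratic bound is tight up to logarithmic factors \cite{HKMMS}, and it has been extended to wider classes of sketches \cite{CNSSS}. It does not say how much damage an attacker can do. Many applications need only an order of magnitude, and an error of a factor of two is harmless to them. How long can a sketch deliver a coarse estimate, and how many queries does it take to make the sketch useless?

\subsection*{Contributions and Overview}

We measure the size of a composable sketch by its \emph{rank}, the number of keys of a set that suffice to reproduce its sketch (Definition~\ref{def:rank}). MinHash sketches with $k$ registers have rank at most $k$, and so do all composable sketches of $k$ bits.

Fix a finite universe with at least $BA$ keys. Let $r^*(k,A,B)$ be the largest $r$ for which some distribution over composable maps of rank at most $k$, together with some QR algorithm, answers all $r$ queries of any adaptive attacker correctly with probability at least $0.9$.

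\begin{theorem}[Main theorem]\label{thm:main}
There are absolute constants $c,C>0$ such that for all $k\ge2$, $B\ge2$ and $A\ge Ck$,
\[
\lfloor c\,k^2\ln^3B\rfloor\ \le\ r^*(k,A,B)\ \le\ C\,k^2\ln^3B .
\]
\end{theorem}

The condition on $A$ is necessary up to its constant, because a bottom-$k$ sketch never errs when $A<k$. The two bounds come from the following constructions.

\begin{itemize}
\item In Sections~\ref{sec:ladder} and~\ref{sec:attack} we give an attack with $O(k^2\log^3B)$ queries. It needs no knowledge of the sketching map and no assumption on the map beyond composability and rank. It forces an error rate arbitrarily close to $1/2$, the rate of random guessing. The attack theorem of \cite{AC} treats MinHash maps and $B=2$, and has additional logarithmic factors in both the number of queries and the number of keys.

\item In Section~\ref{sec:estimator} we give a stateful estimator for the $k$-mins sketch that survives $\Omega(k^2\log^3B)$ adaptive queries. The sketch is the usual one, and only rounded logarithms of its registers are used.
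\end{itemize}

The exponent $3$ can be understood as follows. There are about $\log B$ scales between $A$ and $BA$, and the sketch uses about $k$ different keys at each scale. An answer may be blurred across all of these scales, so the keys of one scale remain hidden for about $(k\log B)^2$ queries. Our estimator retires scales as they become exposed, which gains another factor of $\log B$. Our attack shows that nothing more can be gained.

\begin{corollary}[Best approximation factor]\label{cor:factor}
There is a constant $C$ such that the following holds for $k\ge2$, $r\ge Ck^2$ and a universe of $n\ge Ck$ keys. The best factor $F$ within which a composable sketch of rank at most $k$ can estimate $r$ adaptively chosen cardinalities, with probability $0.9$, satisfies
\[
\ln F=\Theta\Big(\min\big\{(r/k^2)^{1/3},\ \ln(n/k)\big\}\Big).
\]
\end{corollary}

\section{Related Work}

The closest earlier results are those of Ahmadian and Cohen \cite{AC} and of Cohen, Nelson, Sarl\'os, Singhal and Stemmer \cite{CNSSS}. We take the interaction model and the idea of a growing mask from the former. We take the notion of rank, and the focus on a small pool of keys that determine the sketch, from the latter. For a constant gap, \cite{CNSSS} proved a bound of $\tilde O(k^2)$ for monotone composable maps and linear maps, and $\tilde O(k^4)$ for general composable maps. A later revision of that paper sharpens the quadratic bound and also treats gaps of $1+\alpha$ for small $\alpha$. Our contribution is the dependence on large $B$, which to our knowledge had not been determined even for MinHash. Attacks on linear sketches appear in \cite{GLWYZ} for cardinality and in \cite{CS} for the Euclidean norm.

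On the positive side, differential privacy \cite{HKMMS} and subsampling \cite{Blanc} support about $k^2$ queries at constant accuracy. The dependence on small $\alpha$ was improved in \cite{GLLMWYZ}. Cohen, Singhal and Stemmer \cite{CSS} support more queries when each key participates in few of them. We place no restriction on the queries.

Our attack uses the correlation argument of fingerprinting codes \cite{BS}, with the arcsine distribution of Tardos \cite{Tardos}, in the interactive manner of Steinke and Ullman \cite{SU}. It also uses the sampling lemma of Clarkson \cite{Clarkson} and G\"artner and Welzl \cite{GW}. The analysis of our estimator controls bias by mutual information \cite{RZ}, and bounds the information one component at a time as do Feldman and Steinke \cite{FS}. Bounded noise was studied in \cite{DK}, and exposed keys are retired in \cite{CSS}. The new ingredients are the staged merging of scales in the attack and the randomized folding of scales in the estimator.

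\section{Preliminaries}\label{sec:prelim}

\subsection{Composable Cardinality Sketches}

\begin{definition}[Composability and rank]\label{def:rank}
A map $S$ on the subsets of a finite universe is \emph{composable} if $S(U\cup V)$ is determined by $S(U)$ and $S(V)$. It has \emph{rank at most $k$} if every $U$ has a subset $U_0$ with $|U_0|\le k$ and $S(U_0)=S(U)$. A key $x$ is \emph{covered} by $U$ if $S(U\cup\{x\})=S(U)$.
\end{definition}

By composability, a key that is covered by $U$ is covered by every superset of $U$.

The $k$-mins, bottom-$k$ and $k$-partition sketches have rank at most $k$. So does any composable map with at most $2^k$ values. To see this, take a minimal $U_0\subseteq U$ with $S(U_0)=S(U)$. If $X,Y\subseteq U_0$ had equal sketches and $x\in X\setminus Y$, then merging both with $U_0\setminus\{x\}$ would contradict minimality. Hence $2^{|U_0|}\le2^k$.

A \emph{$\rho$-sample} of a set includes each of its keys independently with probability $\rho$.

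\begin{lemma}[Sampling lemma \cite{Clarkson,GW}]\label{lem:sampling}
Let $S$ be composable of rank at most $k$, and let $R$ be a $\rho$-sample of $V$. The expected number of keys of $V$ that are not covered by $R$ is at most $k/\rho$.
\end{lemma}
\begin{proof}
Let $E_x$ be the event that $x$ is not covered by $R\setminus\{x\}$. Choose $R_0\subseteq R$ with $|R_0|\le k$ and $S(R_0)=S(R)$. Then $R_0$ covers every key of $R$, so $E_x$ fails for $x\in R\setminus R_0$. Thus at most $k$ keys of $R$ satisfy $E_x$. Since $E_x$ is independent of the event $x\in R$, we get $\rho\sum_{x\in V}\Pr[E_x]\le k$. Every key not covered by $R$ satisfies $E_x$.
\end{proof}

\subsection{Interaction Model}

In step $t$ the attacker chooses a set $U_t$, QR receives $S(U_t)$, and the attacker receives an answer. Our estimator uses only the sketches it has received and its own coins.

Our attack, like that of \cite{AC}, works even against a much better informed QR. This QR knows $S$, all past coins of the attacker, and the distribution of the next query. It then selects a response function $f_t$, from sets to $[0,1]$, such that $f_t(U)$ depends only on $S(U)$. The attacker draws $U_t$ with fresh coins, and the answer $Z_t\in\{0,1\}$ has mean $f_t(U_t)$. We write $\F_t$ for the history up to and including the choice of $f_t$.

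\section{The Ladder Procedure}\label{sec:ladder}

Algorithm~\ref{alg:ladder} is the main component of the attack. Given a ground set $N$, it builds a small mask $M\subseteq N$ that QR fails to distinguish from $N$. Its parameters are a height $L=8^m$, a duration $T$ divisible by $2^m$, and $\mu,\gamma\in(0,1]$. So that several copies can run together, it also accepts \emph{external sets} $X_1\subseteq\dots\subseteq X_T$ that are added to its queries. The set $X_t$ may depend arbitrarily on the history before the query of step $t$ is drawn.

Each key $x\in N$ receives an independent \emph{level} $\ell(x)\in\{0,\dots,L\}$ with $\Pr[\ell(x)\le j]=2^{j-L}$. Put $N_j=\{x:\ell(x)\le j\}$. Keys of level $0$ start in $M$. The other keys move through \emph{stages} $u=0,\dots,m$, where stage $u$ treats blocks of $8^u$ consecutive levels together. The \emph{base} of $x$ at stage $u$ is
\[
a_u(x)=8^u\big\lfloor(\ell(x)-1)/8^u\big\rfloor .
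\]
For each stage $u$ and each base $a\in\{0,8^u,\dots,L-8^u\}$ there are two \emph{groups}, a \emph{main} group and a \emph{side} group. A key in stage $u$ belongs to one of the two groups with its base.

We order the groups by increasing base, then by decreasing stage, and then with the side group before the main group. The \emph{prefix} $P_t(G)$ of a group $G$ at step $t$ is the union of $X_t$, the mask, and all groups before $G$. Stage $u$ has the parameters
\begin{equation}\label{eq:params}
p_u=\frac{\mu\,6^u}{8L},\qquad \eta_u=\frac{\gamma\,(3/2)^u}{4kL},\qquad K_u=2^{8^{u+1}} .
\end{equation}
Note that $\eta_u\le1/4$. Stage $u$ has $2L/8^u$ groups, so giving each of them probability $p_u$ uses a total probability of at most $\mu$ over all stages.

\begin{algorithm2e}[t]
\caption{Ladder$(N,L,T,\mu,\gamma)$}\label{alg:ladder}
\DontPrintSemicolon\small
Draw the levels. Set $M\gets N_0$ and place every other key in its main group of stage $0$.\;
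Whenever a key $x$ enters a group, set its weight $w(x)\gets1$.\;
For each $u$, divide the $T$ steps into $2^u$ equal \emph{$u$-epochs}.\;
\For{$t=1,\dots,T$}{
 \ForEach{$u$ such that a $u$-epoch starts at $t$}{
  move a $4^{-u}$-sample of each main group of stage $u$ to its side group\;}
 After QR selects $f_t$, select at most one group. Each group of stage $u$ has probability $p_u$.\;
 \If{a group $G$, of stage $u$, is selected}{
  draw $\theta$ uniformly from $[\beta,\pi/2-\beta]$, where $\beta=\arcsin(2\eta_u)$, and set $q\gets\sin^2\theta$\;
  draw a $q$-sample $Q$ of $G$, query $P_t(G)\cup Q$, and receive $Z$\;
  \ForEach{$x\in G$}{
   $\xi_x\gets(\mathbf 1_{x\in Q}-q)/\sqrt{q(1-q)}$ and $w(x)\gets w(x)(1+\eta_uZ\xi_x)$\;
   \lIf{$w(x)\ge K_u$}{\emph{promote} $x$ to its main group of stage $u+1$, or to $M$ if $u=m$}
  }
 }
}
\end{algorithm2e}

\begin{theorem}[Utility of Algorithm~\ref{alg:ladder}]\label{thm:ladder}
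Let $S$ be composable of rank at most $k$, and let $M_t$ be the mask at the start of step $t$. For every QR algorithm and all external sets, conditioned on the history before the run,
\begin{align}
\E|M_T|&\le2^{1-L}|N|+3kL,\label{eq:size}\\
\E\sum_{t=1}^T\big(f_t(N\cup X_t)-f_t(M_t\cup X_t)\big)&\le42\gamma T+\frac{2^{16}k^2L^3}{\gamma\mu}.\label{eq:gap}
\end{align}
\end{theorem}

\paragraph{Proof Overview.}
The proof is in Appendix~\ref{app:ladder}. The difference in \eqref{eq:gap} telescopes over the groups. Within a group, only keys that are not covered by the prefix can affect the answer. We call these keys \emph{live}. Any difference that QR maintains across a group raises the weights of its live keys. The weights of the other keys are martingales, so these keys are rarely promoted. As a result only $O(kL)$ keys are ever live.

A single stage of $L$ groups would cost $k^2L^4$ queries with this approach, since each live key would need a weight of about $2^L$. In stage $u$ a key needs a logarithmic weight of only $O(8^u)$, and there are only $O(L/8^u)$ groups. This gives a cost of $k^2L^3$ per stage. The side groups remove the remaining factor of $\log L$. They put a random sample of each main group in its prefix, and this makes the costs of the stages decay geometrically.

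\section{Adaptive Attack on General QR}\label{sec:attack}

The ladder leaves a mask of about $kL$ keys. To reach $O(k)$ keys, we run shorter ladders on the mask itself and restart them as the mask grows.

Fix $\eps\in(0,1/4)$. Let $L=8^m$ be the smallest power of $8$ that is at least $\log_2(8B/\eps)$, so $m\ge1$. Let $r$ be the smallest multiple of $16^m$ that is at least $2^{24}k^2L^3/\eps^3$.

\begin{algorithm2e}[t]
\caption{Adaptive Attacker}\label{alg:attack}
\DontPrintSemicolon\small
Fix a set $N$ of $\lceil BA\rceil$ keys and put $H^{(-1)}_t=N$ for all $t$.\;
Maintain layers $i=0,\dots,m-1$. Layer $i$ makes $16^i$ consecutive runs of Algorithm~\ref{alg:ladder}, each of $r/16^i$ steps, with $L_i=L/8^i$, $\mu_i=\eps/2^{i+1}$ and $\gamma_i=\eps/(84\cdot2^i)$.\;
A run of layer $i$ that starts at step $s$ has ground set $H^{(i-1)}_s$ and external sets $X^{(i)}_t=H^{(i-1)}_t\setminus H^{(i-1)}_s$. Put $H^{(i)}_t=M^{(i)}_t\cup X^{(i)}_t$, where $M^{(i)}_t$ is the mask of the run. Runs that start at the same step are initialized in order of increasing $i$.\;
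\For{$t=1,\dots,r$}{
 Select at most one group among all layers, each with its probability from \eqref{eq:params}.\;
 \lIf{a group is selected}{its layer issues the query}
 \lElse{query $N$ or $H_t:=H_t^{(m-1)}$, each with probability $1/2$}
}
\end{algorithm2e}

\begin{theorem}[Utility of Algorithm~\ref{alg:attack}]\label{thm:attack}
Let $k\ge1$, $B\ge2$ and $A\ge112k/\eps$. Algorithm~\ref{alg:attack} makes $r=O(\eps^{-3}k^2\ln^3(B/\eps))$ queries. For every composable map of rank at most $k$ and every QR algorithm for Problem~\ref{prob:soft}, the expected number of incorrect answers is at least $(1/2-2\eps)r$.
\end{theorem}
\begin{proof}
Every run of layer $i\ge1$ lies within a run of layer $i-1$. By induction on $i$, the sets $X^{(i)}_t$ and $H^{(i)}_t$ only grow during a run of layer $i$. Hence Theorem~\ref{thm:ladder} applies to every run. In each run, the union of the ground set and the external set at step $t$ is $H^{(i-1)}_t$. Summing \eqref{eq:gap} over all runs and layers gives
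\begin{equation}\label{eq:totalgap}
\E\sum_{t=1}^r\big(f_t(N)-f_t(H_t)\big)
\le\sum_{i\ge0}\Big(\frac{\eps r}{2^{i+1}}+\frac{168\cdot2^{16}k^2L^3}{8^i\eps^2}\Big)\le2\eps r .
\end{equation}

We next bound the size of $H_t$. Let $b_i$ be the expected size of $H^{(i)}$ at the last step of a uniformly chosen run of layer $i$. By \eqref{eq:size}, $b_0\le2^{1-L}|N|+3kL$.

Consider the $16$ runs of layer $i\ge1$ inside one run of layer $i-1$. Their ground sets are subsets of the last $H^{(i-1)}$ of that run. Their last external sets are pairwise disjoint subsets of it. Since $L_i\ge8$,
\[
b_i\le\big(2^{1-L_i}+\tfrac1{16}\big)b_{i-1}+3kL_i\le\tfrac9{128}b_{i-1}+3kL_i .
\]
As $L_{i-1}=8L_i$, induction gives $b_i\le2^{1-L}|N|+7kL_i$. Therefore
\[
\frac1r\sum_t\E|H_t|\le b_{m-1}\le2^{1-L}|N|+56k\le\eps A ,
\]
where we used $|N|\le2BA$. By Markov's inequality, $\sum_t\Pr[|H_t|>A]\le\eps r$.

In each step, with probability at least $1-\eps$ no group is selected. The answer $0$ is wrong on $N$, and the answer $1$ is wrong on $H_t$ unless $|H_t|>A$. So the probability of an error given $\F_t$ is at least
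\[
\frac{1-\eps}2\Big(1-f_t(N)+f_t(H_t)-\mathbf 1_{|H_t|>A}\Big).
\]
By \eqref{eq:totalgap}, the expected number of errors is at least $(1-\eps)(1-3\eps)r/2\ge(1/2-2\eps)r$.
\end{proof}

\begin{remark}[High probability]
The guarantee holds for every QR, so it also holds conditioned on earlier executions. Repeat the attack $\lceil\eps^{-2}\ln(1/\delta)\rceil$ times. By the Azuma--Hoeffding inequality, the fraction of errors is then at least $1/2-3\eps$ with probability at least $1-\delta$.
\end{remark}

\begin{remark}[Masks]
The theorem of \cite{AC} produces a mask, assuming that QR answers correctly whenever it can. Suppose similarly that QR ensures $f_t(N)-f_t(H_t)\ge1/2$ whenever $S(H_t)\ne S(N)$. By \eqref{eq:totalgap}, at a uniformly random step we have $|H_t|\le A$ and $S(H_t)=S(N)$ with probability at least $1-5\eps$. Then $S(H_t\cup U)=S(N)$ for every $U\subseteq N$.
\end{remark}

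\section{A Matching Estimator for $k$-mins}\label{sec:estimator}

Let $h_i(x)$, for $i\in[k]$ and keys $x$, be independent exponential random variables of mean $1$. With $\omega=1/20$, the sketch of a nonempty set $U$ consists of the \emph{registers}
\[
Y_i(U)=\Big\lfloor-\frac1\omega\ln\min_{x\in U}h_i(x)\Big\rfloor,\qquad i\in[k].
\]
This map is composable and has rank at most $k$. The empty set has its own sketch and is answered with $0$, so we assume that queries are nonempty. We also assume that $k$ is even, by ignoring one register if necessary.

For integers $a,b$ write $\seg ab=\{j\in\mathbb Z:\min(a,b)<j\le\max(a,b)\}$. For a finite set $D\subset\mathbb Z$ define
\[
g_D(y)=y-|\{j\in D:j\le y\}| .
\]
This function contracts the unit steps listed in $D$, so that $|g_D(a)-g_D(b)|=|\seg ab\setminus D|$. Set
\[
\lambda=\frac{\ln B}9,\qquad\sigma=\frac{\omega}{k\lambda}.
\]
For $B\ge2$ we have $\lambda\ge\omega$ and $\sigma\le1/2$. Let $\varphi$ be the probability density that equals $\cos^2(\pi x/2)$ on $[-1,1]$ and vanishes elsewhere, and let $\gamma_{\rm E}$ be Euler's constant.

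\begin{algorithm2e}[t]
\caption{Folding Estimator}\label{alg:estimator}
\DontPrintSemicolon\small
Partition $[k]$ into pairs, and let $p(i)$ be the pair containing $i$. Set $D_p\gets\emptyset$ for each pair $p$.\;
\ForEach{query sketch $(Y_1,\dots,Y_k)$}{
 \ForEach{pair $p=\{i,i'\}$, independently}{
  $d\gets|\seg{Y_i}{Y_{i'}}\setminus D_p|$\;
  with probability $\min\{1,\sigma^2d^4\}$, \emph{fold}: $D_p\gets D_p\cup\seg{Y_i}{Y_{i'}}$\;
 }
 Draw $\nu\sim\varphi$ and report $\exp\big(\frac\omega k\sum_{i=1}^kg_{D_{p(i)}}(Y_i)-\gamma_{\rm E}+\lambda\nu\big)$.\;
}
\end{algorithm2e}

\begin{theorem}[Utility of Algorithm~\ref{alg:estimator}]\label{thm:estimator}
There is an absolute constant $c>0$ such that the following holds for all $k\ge2$, $B\ge2$, and every finite universe. Against any attacker that makes $r\le ck^2\ln^3B$ adaptive queries, with probability at least $0.99$ all estimates are within a factor of $B^{1/3}$ of the true cardinalities.
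\end{theorem}

\paragraph{Proof Overview.}
The proof is in Appendix~\ref{app:estimator}. Averaging the registers is not safe by itself. An attacker who has learned a key with a small hash value can make a register jump a long distance, and each long jump reveals much more information.

The estimator uses the partner register to detect such jumps. It folds with a probability that pays for the information a jump reveals, and a folded interval is never revealed again. So the leakage is small compared with the total folded length. Conversely, long folds are unlikely unless information has already leaked. Together these two inequalities bound both quantities by $O(\sigma^2r)$ per register. The estimates remain accurate while $\sigma^2r$ is a small multiple of $\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Comparing an estimate of accuracy $B^{1/3}$ with $A\sqrt B$ solves Problem~\ref{prob:soft}. Thus Theorem~\ref{thm:estimator} gives the lower bound. For the upper bound apply Theorem~\ref{thm:attack} with $\eps=0.1$. For every fixed map the expected fraction of errors is at least $0.3$, so some error occurs with probability at least $0.3$.
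\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factor}]
Theorem~\ref{thm:estimator} gives $\ln F=O((r/k^2)^{1/3})$. A bottom-$k$ sketch gives $F\le\sqrt{n/k}$, by reporting $\sqrt{nk}$ when it is full and the exact count otherwise.

For the converse take $A=1120k$ and $B=\min\{\exp(c'(r/k^2)^{1/3}),\,n/A\}$, with $c'$ a small constant. If $C$ is large then $B\ge2$ and $\ln(n/A)\ge\frac12\ln(n/k)$. Theorem~\ref{thm:attack} with $\eps=0.1$ then uses at most $r$ queries and rules out $F\le B^{1/3}$.
\end{proof}

\section{Conclusion}

We determined, up to a constant factor, the number of adaptive queries that a composable sketch of rank $k$ can withstand at any approximation factor $B\ge2$. Two refinements remain open. The attack applies to HyperLogLog and bottom-$k$, but we proved the matching guarantee only for $k$-mins. Also, our bounds are tight in terms of rank and not quite tight in terms of bits. The attack applies to every composable sketch of $k$ bits, whereas each register of our estimator occupies $O(\log\log n)$ bits on a universe of $n\ge k$ keys, with high probability. In bits this leaves a gap of $O((\log\log n)^2)$.

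\appendix

\section{Analysis of the Ladder Procedure}\label{app:ladder}

This appendix proves Theorem~\ref{thm:ladder}. We condition throughout on the history before the run.

\subsection{Preliminaries}

Since $a_{u+1}(x)\le a_u(x)$, every move takes a key to an earlier group or to the mask. The external sets only grow, so \emph{every prefix only grows}. The prefix of a group with base $a$ contains $N_a$ at the start, and hence at all times.

A key $x\in G$ is \emph{live} at step $t$ if it is not covered by $P_t(G)$. Because prefixes grow, the steps at which $x$ is live in $G$ form an initial segment of its stay in $G$.

A key $x$ is \emph{exposed at stage $u$} if it enters that stage and is not covered by $N_{a_u(x)}$. A key that is ever live in stage $u$ is exposed at stage $u$. Let $\mathcal E$ be the number of keys that are exposed at some stage.

Finally, the rate in stage $u$ satisfies $4\eta_u^2\le q\le1-4\eta_u^2$. Hence $|\eta_u\xi_x|\le1/2$, and all weights are positive. Given $q$, the variable $\xi_x$ has mean $0$ and variance $1$.

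\subsection{Counting exposed and live keys}

\begin{lemma}[Covered keys are rarely promoted]\label{lem:null}
Condition on the levels. If $x$ is covered by $N_{a_u(x)}$, then it is promoted out of stage $u$ with probability at most $2/K_u$.
\end{lemma}
\begin{proof}
While $x$ is in stage $u$, it is covered by the prefix of its group. When that group is selected, the sketch of the query does not depend on whether $x\in Q$. So given $\F_t$, $q$ and $Q\setminus\{x\}$, the answer $Z$ is independent of $\xi_x$, and $\E[Z\xi_x]=0$. Thus, during each of its at most two stays in a group of stage $u$, the weight $w(x)$ is a nonnegative martingale that starts at $1$. By the maximal inequality it reaches $K_u$ with probability at most $1/K_u$.
\end{proof}

\begin{lemma}[Few keys are exposed]\label{lem:exposed}
$\E\,\mathcal E\le3kL$, and \eqref{eq:size} holds.
\end{lemma}
\begin{proof}
Given $N_{a+8^u}$, the set $N_a$ is a $2^{-8^u}$-sample of it. We apply Lemma~\ref{lem:sampling} to each of the $L/8^u$ bases of stage $u$. The expected number of keys $x$ of positive level that are not covered by $N_{a_u(x)}$ is then at most $(L/8^u)\,k\,2^{8^u}$.

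Classify the exposed keys by the first stage $u$ at which they are exposed. Stage $0$ contributes at most $2kL$ in expectation. If $u\ge1$, then $x$ was promoted out of stage $u-1$ although it is covered by $N_{a_{u-1}(x)}$. Given the levels, this has probability at most $2/K_{u-1}=2\cdot2^{-8^u}$ by Lemma~\ref{lem:null}. Therefore
\[
\E\,\mathcal E\le\sum_{u\ge0}2kL/8^u\le3kL .
\]

A key in the mask has level $0$, or is exposed, or was promoted out of stage $m$ although it is covered by $N_0$. The expected numbers of these three kinds are at most $2^{-L}|N|$, $3kL$, and $2|N|/K_m\le2^{-L}|N|$.
\end{proof}

\begin{lemma}[Fewer keys are live at once]\label{lem:live}
Let $\Lambda_{u,t}$ be the number of live keys in stage $u$ at step $t$. Then $\E\sum_{t=1}^T\Lambda_{u,t}\le7kLT/2^u$.
\end{lemma}
\begin{proof}
There are three kinds of live keys.

\emph{Keys in side groups.} Such a key is exposed at stage $u$ and was moved at the start of one of the $2^u$ epochs. At each of these times, the main groups of stage $u$ hold at most $\mathcal E$ keys exposed at stage $u$, and each is moved with probability $4^{-u}$ using a fresh coin. The expected number ever moved is at most $2^u4^{-u}\cdot3kL$. These keys contribute at most $3kLT/2^u$.

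\emph{Keys that entered their main group during the current $u$-epoch.} Each exposed key is of this kind for at most $T/2^u$ steps. These keys contribute at most $3kLT/2^u$.

\emph{Keys that were already in their main group at the start of the current $u$-epoch.} The $4^{-u}$-sample drawn from the group at that time is contained in its prefix from then on. So a live key is not covered by this sample. By Lemma~\ref{lem:sampling}, applied conditionally on the history before the sample, there are at most $k4^u$ such keys per main group in expectation. There are $L/8^u$ main groups, so these keys contribute at most $kLT/2^u$.
\end{proof}

\subsection{Scoring gap}

The next lemma is the usual fingerprinting identity, applied to the logarithms of the weights.

\begin{lemma}[Progress in one query]\label{lem:progress}
Fix $\F_t$ and a group $G$ of stage $u$, with prefix $P$ and set of live keys $V$. Write $\eta=\eta_u$ and $c_u=\pi-4\arcsin(2\eta)\in(0,4)$. With the expectation conditioned on $G$ being selected,
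\[
f_t(P\cup G)-f_t(P)\le\frac{c_u}{\eta}\,\E\sum_{x\in V}\ln(1+\eta Z\xi_x)+6\eta|V| .
\]
\end{lemma}
\begin{proof}
Keys covered by $P$ do not affect the sketch, so $f_t(P\cup Q)=f_t(P\cup(Q\cap V))$. Let $\Phi(q)$ be the mean of this quantity over a $q$-sample $Q$. Differentiating the product measure on $V$ gives
\[
\Phi'(q)=\sum_{x\in V}\frac{\E[Z(\mathbf 1_{x\in Q}-q)\mid q]}{q(1-q)},
\qquad\text{so}\qquad
\frac{d}{d\theta}\Phi(\sin^2\theta)=2\sum_{x\in V}\E[Z\xi_x\mid\theta].
\]
Put $\delta=4\eta^2$. The range of $\theta$ has length $c_u/2$, and averaging over it gives
\[
\sum_{x\in V}\E[Z\xi_x]=\frac{\Phi(1-\delta)-\Phi(\delta)}{c_u}
\ge\frac{f_t(P\cup G)-f_t(P)-2\delta|V|}{c_u}.
\]
The inequality holds because a $\delta$-sample meets $V$ with probability at most $\delta|V|$, and a $(1-\delta)$-sample fails to contain $V$ with probability at most $\delta|V|$.

For $|y|\le1/2$ we have $\ln(1+y)\ge y-y^2$. Hence $\E\ln(1+\eta Z\xi_x)\ge\eta\,\E[Z\xi_x]-\eta^2$. Rearranging and using $c_u\eta+8\eta^2\le6\eta$ proves the claim.
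\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
Lemma~\ref{lem:exposed} gives \eqref{eq:size}. For \eqref{eq:gap}, telescope along the order of the groups:
\[
f_t(N\cup X_t)-f_t(M_t\cup X_t)=\sum_G\big(f_t(P_t(G)\cup G)-f_t(P_t(G))\big).
\]
Let $\Delta_{u,t}$ be the total change of $\ln w(x)$ caused by the multiplicative update in step $t$, summed over the keys that are live in stage $u$. Each group of this stage is selected with probability $p_u$. By Lemma~\ref{lem:progress}, the terms of stage $u$ sum to at most
\begin{equation}\label{eq:stage}
\frac{c_u}{\eta_up_u}\,\E[\Delta_{u,t}\mid\F_t]+6\eta_u\Lambda_{u,t}.
\end{equation}

A key is live during an initial segment of its stay in a group. Its contributions to $\sum_t\Delta_{u,t}$ from that stay therefore add up to the logarithm of its weight at the end of the segment, before any reset. This is at most $\ln(3K_u/2)\le6\cdot8^u$. Only exposed keys contribute, and each has at most two stays in stage $u$. Hence
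\[
\E\sum_t\Delta_{u,t}\le12\cdot8^u\,\E\,\mathcal E\le36\cdot8^ukL .
\]

By \eqref{eq:params}, $c_u/(\eta_up_u)\le128kL^2/(\gamma\mu9^u)$. With Lemma~\ref{lem:live}, the expected sum of \eqref{eq:stage} over $t$ is at most
\[
\frac{4608\,k^2L^3}{\gamma\mu}\Big(\frac89\Big)^u+\frac{21}2\gamma T\Big(\frac34\Big)^u .
\]
Summing over $u\ge0$ gives \eqref{eq:gap}.
\end{proof}

\section{Analysis of the Folding Estimator}\label{app:estimator}

This appendix proves Theorem~\ref{thm:estimator}. All implicit constants are absolute.

\subsection{Preliminaries}

We fix the coins of the attacker. Let the transcript $\tau$ consist of all estimates together with all the sets $D_p$ after every step, and let $\tau_{<t}$ be its part before step $t$. The query $U_t$ is a function of $\tau_{<t}$. Write $h=(h_1,\dots,h_k)$, and write $h_{-i}$ for $h$ without $h_i$. Define
\[
J_i=I(h_i;\tau\mid h_{-i}),
\]
where mutual information is measured in nats. Since the $h_i$ are independent, the chain rule gives
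\begin{equation}\label{eq:loo}
I(h_i;\tau)\le J_i,\qquad I(h;\tau)\le\sum_iJ_i .
\end{equation}

We use two standard inequalities. The first is the Donsker--Varadhan inequality. If $\Psi(X,\tau)$ is integrable and $X'$ is a copy of $X$ that is independent of $\tau$, then
\begin{equation}\label{eq:dv}
\E\,\Psi(X,\tau)\le I(X;\tau)+\ln\E\,e^{\Psi(X',\tau)} .
\end{equation}
The second states that for any reference distribution $Q$, which may depend on the conditioning variable $C$,
\begin{equation}\label{eq:ref}
I(X;O\mid C)\le\E\,\mathrm{KL}\big(\text{law of $O$ given $X,C$}\ \big\|\ Q\big).
\end{equation}
We also use $\mathrm{KL}(P\|Q)\le\int(P-Q)^2/Q$.

Fix a pair $p=\{i,i'\}$. Let $d_t$ be its value of $d$ at step $t$, and let $\kappa_t=\min\{1,\sigma^2d_t^4\}$. Put
\[
R=\E\sum_{t=1}^r\kappa_t\sqrt{d_t},\qquad W=\E\sum_{t=1}^r\kappa_td_t .
\]
A fold adds exactly $d_t$ elements to $D_p$, so $W$ is the expected final size of $D_p$. It is finite, because there are finitely many sets $U$ and each $Y_i(U)$ is integrable. The expected number of folds is at most $R$, since $\kappa_t=0$ when $d_t=0$.

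\subsection{Bounding the leakage by the folds}

\begin{lemma}[Leakage]\label{lem:leak}
$J_i=O(\sigma^2r+R)$.
\end{lemma}
\begin{proof}
By the chain rule, it suffices to bound the information in the folds of step $t$ and then in its estimate, conditioned on $\tau_{<t}$ and $h_{-i}$. This conditioning determines the query, the current sets $D_{p'}$ of all pairs, and every register except $Y_i$.

\emph{The folds.} The updates of the other pairs are conditionally independent of $h_i$ and of the update of $p$. Let $\zeta=g_{D_p}(Y_i)-g_{D_p}(Y_{i'})$, computed before the update, if $p$ folds. Let $\zeta=0$ otherwise. Then $\zeta$ determines the update: it adds the $|\zeta|$ integers outside $D_p$ that lie immediately above $Y_{i'}$ if $\zeta>0$, and immediately at or below $Y_{i'}$ if $\zeta<0$.

Apply \eqref{eq:ref} to $\zeta$ with
\[
Q(0)=1-\sigma^2,\qquad Q(j)=\frac{\sigma^2}{2|j|(|j|+1)}\quad(j\ne0).
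\]
The outcome $\zeta=0$ contributes at most $-\ln(1-\sigma^2)\le2\sigma^2$ to the divergence. If $d_t\ge1$, the other outcome contributes
\[
\kappa_t\ln\frac{2\kappa_td_t(d_t+1)}{\sigma^2}\le\kappa_t\ln(4d_t^6)\le12\kappa_t\sqrt{d_t}.
\]

\emph{The estimate.} Condition also on the updates of step $t$, and let $e=g_{D_p}(Y_i)-g_{D_p}(Y_{i'})$, computed after the update. The logarithm of the estimate, divided by $\lambda$, equals a known number plus $z+\nu$, where $z=\sigma e$. If $p$ folded then $e=0$. Otherwise $|e|=d_t$ and, almost surely, $\sigma^2d_t^4<1$. In both cases $|z|\le1$, and
\begin{equation}\label{eq:fourth}
\E[\sigma^2e^4\mid h,\tau_{<t}]=(1-\kappa_t)\sigma^2d_t^4\le\kappa_t .
\end{equation}

Apply \eqref{eq:ref} to $z+\nu$ with the density $Q=(1-\sigma^2)\varphi+\sigma^2/4$ on $[-2,2]$. On this interval $Q\ge\varphi/2$, $Q\ge\sigma^2/4$ and $|\varphi-Q|\le\sigma^2$. Since $\sqrt\varphi$ is $2$-Lipschitz,
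\[
(\varphi(x-z)-\varphi(x))^2\le4z^2\big(2\sqrt{\varphi(x)}+2|z|\big)^2\le32z^2(\varphi(x)+z^2).
\]
Therefore
\[
\frac{(\varphi(x-z)-Q(x))^2}{Q(x)}\le128z^2+\frac{256z^4}{\sigma^2}+8\sigma^2\le384\sigma^2e^4+8\sigma^2,
\]
where the last step uses that $e$ is an integer. Integrating over $[-2,2]$ and applying \eqref{eq:fourth}, the information in the estimate is $O(\sigma^2+\E\kappa_t)$.

Summing both bounds over $t$ proves the lemma.
\end{proof}

\subsection{Bounding the folds by the leakage}

Let $y_0(U)=\lfloor\ln|U|/\omega\rfloor$. The next lemma holds even if the sets overlap, because different scales depend on independent randomness.

\begin{lemma}[Total deviation on fixed sets]\label{lem:cover}
Fix nonempty sets $U_1,\dots,U_s$, and let $\Omega_i=\bigcup_{j\le s}\seg{y_0(U_j)}{Y_i(U_j)}$. Then $\E\exp(\omega|\Omega_i|/4)\le e^{8s}$.
\end{lemma}
\begin{proof}
Realize each $h_i(x)$ as the first point of an independent Poisson process of rate $1$ on $(0,\infty)$. The \emph{points of $U$} are the points of the processes of its keys. For an integer $y$, call $(e^{-\omega(y+1)},e^{-\omega y}]$ \emph{band $y$}. Then $Y_i(U)$ is the band containing the first point of $U$.

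Fix $U$, write $y_0=y_0(U)$, and let $y\ne y_0$ and $d=|y-y_0|$.
\begin{itemize}
\item If $y>y_0$, then $Y_i(U)=y$ implies that $U$ has a point in band $y$. This has probability at most $|U|e^{-\omega y}\le e^{\omega}e^{-\omega d}$.
\item If $y<y_0$, then $Y_i(U)=y$ implies that $U$ has no point in band $y+1$. The expected number of points there is at least $v=\omega e^{-2\omega}e^{\omega d}$. So this has probability at most $e^{-v}\le1/v$.
\end{itemize}
In both cases $Y_i(U)=y$ implies an event of probability at most $23e^{-\omega d}$ that depends on a single band, whose index lies in $\seg{y_0}y$. Such events are independent when their intervals $\seg{y_0}{y}$ are pairwise disjoint.

Every finite family of intervals has a pairwise disjoint subfamily that covers at least half of its union. To obtain one, take a minimal subcover, order it by left endpoints, and keep either the odd or the even intervals. Hence
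\[
e^{\omega|\Omega_i|/4}\le\sum_{\mathcal J\subseteq[s]}\ \sum_{(y_j)_{j\in\mathcal J}}\ \prod_{j\in\mathcal J}\mathbf 1_{Y_i(U_j)=y_j}\,e^{\omega|y_j-y_0(U_j)|/2},
\]
where the inner sum is over choices for which the intervals $\seg{y_0(U_j)}{y_j}$ are nonempty and pairwise disjoint. We take expectations using independence, and then drop the disjointness requirement. This gives the bound
\[
\Big(1+2\sum_{d\ge1}23e^{-\omega d/2}\Big)^s\le(1+46\cdot40)^s\le e^{8s}.\qedhere
\]
\end{proof}

\begin{lemma}[Folded length and information]\label{lem:close}
For every $r$, we have $W=O(\sigma^2r)$ and $J_i=O(\sigma^2r)$.
\end{lemma}
\begin{proof}
The transcript determines the number $s$ of folds of $p$ and the sets queried at those steps. Define $\Omega_i$ and $\Omega_{i'}$ from these sets as in Lemma~\ref{lem:cover}. Apply \eqref{eq:dv} with $X=h_i$ and $\Psi=\omega|\Omega_i|/4-8s$. By Lemma~\ref{lem:cover} the last term of \eqref{eq:dv} is at most $0$. With \eqref{eq:loo} we obtain
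\[
\frac\omega4\,\E|\Omega_i|\le J_i+8\,\E s\le J_i+8R,
\]
and likewise for $i'$. The final set $D_p$ is contained in $\Omega_i\cup\Omega_{i'}$. By Lemma~\ref{lem:leak}, there is therefore an absolute constant $C_1\ge1$ with
\begin{equation}\label{eq:WR}
W\le C_1(\sigma^2r+R).
\end{equation}

Distinguishing whether $\sqrt{d_t}\ge2C_1$, we have
\[
\kappa_t\sqrt{d_t}\le\frac{\kappa_td_t}{2C_1}+(2C_1)^9\sigma^2,
\qquad\text{so}\qquad
R\le\frac W{2C_1}+(2C_1)^9\sigma^2r .
\]
Since $W$ is finite, substituting in \eqref{eq:WR} gives $W=O(\sigma^2r)$. Then $R=O(\sigma^2r)$, and Lemma~\ref{lem:leak} bounds $J_i$.
\end{proof}

\subsection{Accuracy of the estimates}

\begin{proof}[Proof of Theorem~\ref{thm:estimator}]
It suffices to treat $1\le r\le c_0k^2\lambda^3$ for a small absolute constant $c_0\le1$. Then
\[
\sigma^2r\le c_0\lambda,\qquad r\le(k\lambda)^3,\qquad k\lambda\ge c_0^{-1/3}.
\]
Define
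\[
\Gamma(U)=\frac1k\sum_{i=1}^k\Big(-\ln\big(|U|\min_{x\in U}h_i(x)\big)-\gamma_{\rm E}\Big),
\qquad
\bar D=\frac\omega k\sum_{i=1}^k|D_{p(i)}|,
\]
where the sets $D_p$ are taken after the last step. The logarithm of the $t$-th estimate differs from $\ln|U_t|$ by at most
\[
|\Gamma(U_t)|+\bar D+\omega+\lambda .
\]
The last two terms account for rounding and noise, and $\omega\le\lambda$. So it suffices to show that $\bar D\le\lambda/2$ and $\max_t|\Gamma(U_t)|\le\lambda/2$. The error is then at most $3\lambda=\frac13\ln B$.

By Lemma~\ref{lem:close}, $\E\bar D=O(c_0\lambda)$. Markov's inequality gives $\Pr[\bar D>\lambda/2]=O(c_0)$.

For a fixed $U$, the terms of $\Gamma(U)$ are independent centered standard Gumbel variables, whose moment generating function is finite near $0$. Since $\lambda\ge\omega$, a Chernoff bound gives $\Pr[|\Gamma(U)|>\lambda/2]\le2e^{-c_1k\lambda}$ for an absolute constant $c_1>0$.

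Let $\mathcal B$ be the event that $\max_t|\Gamma(U_t)|>\lambda/2$. If $h$ is replaced by a copy independent of $\tau$, then $\mathcal B$ has probability at most
\[
2re^{-c_1k\lambda}\le e^{-c_1k\lambda/2},
\]
provided $c_0$ is small enough. Apply \eqref{eq:dv} with $X=h$ and $\Psi=(c_1k\lambda/2)\mathbf 1_{\mathcal B}$. Together with \eqref{eq:loo} and Lemma~\ref{lem:close}, this yields
\[
\Pr[\mathcal B]\le\frac{I(h;\tau)+\ln2}{c_1k\lambda/2}
=\frac{O(c_0k\lambda)+\ln2}{c_1k\lambda/2}=O(c_0^{1/3}).
\]
For small enough $c_0$, the two failure probabilities sum to at most $0.01$.
\end{proof}

\end{document}
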